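\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Maximin-Share Fairness for Gross Substitutes:\\ The Optimal Ordinal Guarantee is $e/(e-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $1$-out-of-$d$ maximin share (MMS) allocation gives each of $n$ agents the value she can secure by splitting the $m$ goods into $d$ bundles and taking the worst one. For additive valuations $d=n+o(n)$ suffices, and for XOS valuations no $d$ does. Akrami et al.\ asked what happens in between, for gross substitutes and for submodular valuations. We answer both questions.
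\begin{itemize}
\item For gross substitutes, the smallest $d$ that always suffices is $\left(\frac{e}{e-1}+o(1)\right)n$. Any prescribed $1-1/e-o(1)$ fraction of the agents can receive their exact MMS, and the constant $1-1/e$ is optimal even if we may choose the agents.
\item The loss occurs only with exponentially many goods. If $m=2^{o(n)}$, then $d=(1+o(1))n$ suffices for gross substitutes.
\item Consequently, for large $n$, one extra copy of each good gives all gross-substitutes agents their exact MMS.
\item For submodular valuations, and even for coverage valuations, no $d$ suffices, and the known bound of about $m/e$ total copies is tight.
\end{itemize}
\end{abstract}

\section{Introduction}

The \emph{maximin share} (MMS) of Budish~\cite{Budish} adapts the guarantee of cut and choose to indivisible goods. An agent splits the goods into $n$ bundles, and her share is the value of the worst bundle in her best split. It may be impossible to meet all $n$ shares at once, even for additive valuations~\cite{KPW}.

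\paragraph{Relaxations of MMS.}
Two relaxations avoid scaling down the agents' values. The \emph{ordinal} relaxation computes the share with $d>n$ bundles. \emph{Resource augmentation}, formalized by Akrami et al.~\cite{ABE}, keeps the original share and allows goods to be copied. The two are closely linked, since ordinal guarantees yield bounds on the number of copies~\cite{ABE}.

For additive valuations the ordinal question is now well understood. The bound $d=4\lceil n/3\rceil$ of~\cite{AGST} was improved to $n+O(\sqrt{n\log n})$ by Ezra and Garbuz~\cite{EG}, and then to $n+O(\log^2 n)$ by Feige and Grinberg~\cite{FG}. Farhat~\cite{Farhat} showed that $n+\Omega(\log^* n)$ bundles can be necessary.

\paragraph{Beyond Additive Valuations.}
Additivity rules out the simplest features of course allocation, the application behind MMS. A student can take only so many courses, and has no use for two sections of one course. The standard model for such preferences is the class of \emph{gross substitutes}~\cite{KC}. It contains additive, unit-demand and assignment (OXS) valuations, as well as additive valuations subject to a matroid constraint.

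The additive bounds above rely on the reduction to instances in which all agents rank the goods identically~\cite{BL}, and that reduction does not apply here. Akrami et al.~\cite{ABE} proved that XOS valuations admit no ordinal guarantee. They asked for any positive or negative result for gross substitutes or submodular valuations.

\subsection{Our Contributions and Techniques}

Let $d^*(n)$ be the least $d$ such that every instance with $n$ gross-substitutes agents has a $1$-out-of-$d$ MMS allocation. We determine $d^*(n)$ asymptotically; see Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
&\textbf{Additive}&\textbf{Gross Substitutes}&\textbf{Submodular}\\ \hline
\textbf{Upper Bound}&$n+O(\log^2 n)$ \cite{FG}&$\left(\frac e{e-1}+o(1)\right)n$ (Thm.~\ref{thm:upper})&---\\ \hline
\textbf{Lower Bound}&$n+\Omega(\log^* n)$ \cite{Farhat}&$\frac e{e-1}\,n-1$ (Thm.~\ref{thm:lower})&$\infty$ (Prop.~\ref{prop:coverage})\\ \hline
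\end{tabular}
\caption{The number $d$ of bundles needed to guarantee a $1$-out-of-$d$ MMS allocation.}
\label{tab}
\end{table}

\paragraph{Gross Substitutes.}
Exact MMS allocations exist for matroid rank valuations~\cite{BV}, and $d=n+o(n)$ suffices for additive ones. One might expect a vanishing loss for their common generalization too. The loss is in fact a constant factor.

\begin{maintheorem}[Theorems~\ref{thm:lower} and~\ref{thm:upper}]
$d^*(n)=\left(\frac{e}{e-1}+o(1)\right)n$. The lower bound holds already for weighted rank functions of partition matroids.
\end{maintheorem}

The lower bound uses exponentially many goods, and this cannot be avoided.

\begin{maintheorem}[Theorem~\ref{thm:subexp}]
For every $\gamma>0$ there is $\delta>0$ such that, for large $n$, every instance with $n$ gross-substitutes agents and at most $2^{\delta n}$ goods has a $1$-out-of-$\lceil(1+\gamma)n\rceil$ MMS allocation.
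\end{maintheorem}

Both upper bounds have the same three steps. First, we let an agent compete against clones of herself. The Walrasian prices of this market split each of her bundles into a \emph{core} of bounded size and a remainder. For many bundles, the remainder can be replaced by any demanded set on which she spends enough.

Second, an exchange argument and Ramsey's theorem turn the cores into \emph{boxes}: a few large sets of goods, from each of which she needs any one good. Her needs then consist of matroid constraints and one linear constraint.

Third, we round. The matroid constraints must hold exactly, since one missing good can cost an agent her share. We prove a rounding lemma for matroid intersection with slack, whose error is proportional to the distance from a given integral point. This relative bound lets us pass from almost all agents to all agents.

\paragraph{MMS with Copies.}
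Because $e/(e-1)<2$, for large $n$ one extra copy of each good suffices for exact MMS under gross substitutes. If $m=2^{o(n)}$, only $o(m)$ goods need a copy (Corollary~\ref{cor:copies}). On the other hand, $n-1$ copies in total may be necessary (Proposition~\ref{prop:copies}). This lower bound was shown in~\cite{ABE} for the larger class of submodular valuations.

\paragraph{Submodular Valuations.}
A small change to the XOS example of~\cite{ABE} turns it into a coverage example. Hence submodular valuations admit no ordinal guarantee. This also closes the gap between $n-1$ and $m/e$ copies left in~\cite{ABE}: the upper bound is the truth (Proposition~\ref{prop:coverage}).

\subsection{Open Problems}
\begin{itemize}
\item Our results are existential, and the use of Ramsey's theorem makes the $o(1)$ terms decay very slowly. What is the second-order term of $d^*(n)$, and what can be achieved in polynomial time?
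\item Additive instances with many agents admit $(1-o(1))$-MMS allocations~\cite{FG2}. Is the same true for gross substitutes?
\item We do not improve the bounds on the number of copies for additive valuations. Do polylogarithmically many copies always suffice there?
\end{itemize}

\subsection{Other Related Work}

Barman and Verma~\cite{BV} showed that exact MMS allocations can fail to exist for weighted matroid rank valuations. Positive results for such valuations have concerned multiplicative approximations, for instance through hereditary set systems~\cite{Hummel} or submodular valuations~\cite{UF}. A multiplicative guarantee does not imply an ordinal one.

Several of our ideas have precedents. Treating a few large goods separately from a fractional tail is central to~\cite{EG,FG}. The harmonic sum in our lower bound is the one in the triangular instance for online matching~\cite{KVV}. Rounding by cutting long alternating paths into independent pieces goes back to Arora, Frieze and Kaplan~\cite{AFK}, and was developed for matroid intersection by Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. Those methods discard a small fraction of the elements, which we cannot afford. Passing to a low-dimensional face is standard in multi-budget optimization~\cite{GRSZ}.

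\section{Model and Preliminaries}

There are $n$ agents and a set $M$ of $m$ goods. Valuations $v_i:2^M\to\mathbb R_{\ge0}$ are monotone, with $v_i(\emptyset)=0$. We write $[k]=\{1,\dots,k\}$, we write $S+g$ and $S-g$ for adding and removing a good, and $p(S)=\sum_{g\in S}p_g$ for a vector $p$.

\begin{definition}[$1$-out-of-$d$ MMS]
Let $\mu_i^d$ be the maximum of $\min_j v_i(S_j)$ over all partitions $(S_1,\dots,S_d)$ of $M$. Disjoint bundles $A_1,\dots,A_n$ form a \emph{$1$-out-of-$d$ MMS allocation} if $v_i(A_i)\ge\mu_i^d$ for all $i$. The MMS of agent $i$ is $\mu_i^n$.
\end{definition}

The share $\mu_i^d$ is nonincreasing in $d$, and leftover goods may be handed out arbitrarily. In an allocation \emph{with copies} the bundles may overlap. A good that lies in $k\ge1$ bundles accounts for $k-1$ extra copies.

\paragraph{Classes of Valuation Functions.}
A set $D$ is \emph{demanded} at prices $q\ge0$ if it maximizes $v(D)-q(D)$.
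\begin{itemize}
\item Gross substitutes: whenever $D$ is demanded at $q$ and $q'\ge q$, some set demanded at $q'$ contains $\{g\in D:q'_g=q_g\}$.
\item Coverage: there is a family of sets of goods, called \emph{slots}, each with a nonnegative worth, and $v(S)$ is the total worth of the slots that $S$ meets.
\item Slot valuations: coverage valuations whose slots are pairwise disjoint.
\end{itemize}
Slot valuations are OXS and are weighted rank functions of partition matroids, so they are gross substitutes. Gross substitutes and coverage valuations are submodular.

\paragraph{Tools.}
We use three classical facts. In the first, $M'$ is a set of $m$ \emph{dummies}.

\begin{fact}[\cite{FY}; see~\cite{PL}]\label{fact:exchange}
Let $v$ be monotone and gross substitutes, and put $\hat v(Z)=v(Z\cap M)$ for $m$-element sets $Z\subseteq M\cup M'$. For any two such sets $X,Y$ and any $g\in X\setminus Y$, there is $g'\in Y\setminus X$ with
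\[
\hat v(X)+\hat v(Y)\le \hat v(X-g+g')+\hat v(Y+g-g').
\]
\end{fact}

Thus the same inequality holds for $v$ and any $X,Y\subseteq M$, if $g'$ is allowed to be absent. If $|X|=|Y|$, then padding both sets with the same dummies shows that $g'$ can be taken to be a good. Also, the sets demanded at $q$, padded with dummies in all possible ways, are the bases of a matroid. We call it the \emph{demand matroid} at $q$.

\begin{fact}[Walrasian equilibrium \cite{KC,GS}]\label{fact:walras}
Let $v$ be gross substitutes, $L\subseteq M$ and $b\ge1$. In the market consisting of the goods $L$, there are prices $q\ge0$ and disjoint demanded sets $D_1,\dots,D_b$ that together contain every good of positive price.
\end{fact}

\begin{fact}[\cite{Edmonds}; see~\cite{Schrijver}]\label{fact:edmonds}
The intersection of the independence polytopes of two matroids is integral.
\end{fact}

\section{Lower Bounds}

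\subsection{\boldmath A Lower Bound of $\frac{e}{e-1}n-1$ Bundles for Gross Substitutes}

In our construction an agent can reach her share at any one of $n$ levels. A supply of special goods forces the agents to spread over the levels. For every way of spreading them, there is a set of goods on which each agent is as demanding as her level requires.

\begin{theorem}\label{thm:lower}
For all $d\ge n\ge2$ there is an instance with $n$ slot valuations in which, if some allocation gives $t$ agents their $1$-out-of-$d$ MMS, then
\[
\frac1d+\frac1{d-1}+\dots+\frac1{d-t+1}\le1 .
\]
In particular $t\le(1-1/e)(d+1)$, and $d^*(n)\ge\frac e{e-1}n-1$.
\end{theorem}

\begin{proof}
There are special goods $g_1,\dots,g_{n-1}$, and a separate set $G_\pi$ of $d!$ goods for each permutation $\pi$ of $[n]$. A slot of \emph{level} $\ell\in[n]$ has $d-\ell+1$ goods and worth $a_\ell$. Agent $i$ splits each $G_\pi$ arbitrarily into slots of level $\pi(i)$. The total worth $V_\ell$ of her slots of level $\ell$ does not depend on $i$. Each $g_j$ forms a slot by itself, of worth $\sigma_j$. Set $a_n=1$, and for $j=n-1,\dots,1$ set
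\[
\sigma_j=\sum_{\ell>j}V_\ell,\qquad a_j=1+\sum_{j'\ge j}\sigma_{j'} .
\]

Let $V=\sum_\ell V_\ell$. Agent $i$ can form $d$ bundles of value $V$. Bundle $j$ receives one good from each of her slots of level at most $j$, together with $g_j$ if $j<n$. A slot of level $\ell$ is used by exactly $d-\ell+1$ bundles, so this is a partition. Hence $\mu_i^d\ge V$.

Suppose that agent $i$ receives value at least $V$. Let $j(i)$ be the least index of a special good she holds, with $j(i)=n$ if she holds none. Her bundle meets every slot of level $\ell\le j(i)$, since otherwise its value is at most $V-a_\ell+\sum_{j\ge j(i)}\sigma_j<V$.

Sort the $t$ satisfied agents by $j(i)$. Values of $j(i)$ below $n$ are distinct, so the $r$th agent has $j(i)\ge r$. Choose $\pi$ mapping the $r$th agent to $r$ for every $r\le t$. That agent holds at least $|G_\pi|/(d-r+1)$ goods of $G_\pi$, which gives the displayed inequality. Its left side is at least $\ln\frac{d+1}{d+1-t}$, so $t\le(1-1/e)(d+1)$. Finally, no $d<n$ suffices, as $d$ identical goods show.
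\end{proof}

\subsection{\boldmath A Lower Bound of $n-1$ Copies for Gross Substitutes}

\begin{proposition}\label{prop:copies}
For $n\ge2$ there is an instance with $n$ slot valuations and $O(n^4)$ goods in which every MMS allocation uses at least $n-1$ extra copies.
\end{proposition}

\begin{proof}
Take a good $g^*$ and disjoint sets $G_1,\dots,G_n$ of $Z=n(n-1)^2$ goods each. Agent $i$ splits $G_i$ into slots of size $n-1$ and worth $1$. She splits every other $G_j$ into \emph{large} slots of size $n$ and worth $Z+1$. Let $V$ be the total worth of these slots. In addition, $\{g^*\}$ is a slot of worth $Z/(n-1)$. Her MMS is at least $V$: let $n-1$ bundles meet every slot other than $\{g^*\}$, and let the last contain $g^*$ and meet every large slot.

A bundle of value at least $V$ meets every large slot. If all agents hold $g^*$, it has $n-1$ extra copies. If agent $i$ does not, she meets all her slots in $G_i$. The goods of $G_i$ are then used at least $\frac Z{n-1}+(n-1)\frac Zn=Z+n-1$ times.
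\end{proof}

\subsection{No Ordinal Guarantee for Submodular Valuations}

\begin{proposition}\label{prop:coverage}
For all $n,d\ge2$, some instance with $n$ coverage valuations has no $1$-out-of-$d$ MMS allocation. For $d=n$, exact MMS in this instance requires $(1-1/n)^n m$ extra copies, including $n-1$ extra copies of one good.
\end{proposition}

\begin{proof}
As in~\cite{ABE}, let $M=[d]^n$, and let $P^i_j$ be the set of goods whose $i$th coordinate is $j$. The slots of agent $i$ are all sets consisting of one good from each of $P^i_1,\dots,P^i_d$, and each is worth $1$. A bundle meets all these slots if and only if it contains some $P^i_j$. So agent $i$ reaches $\mu_i^d$ only by receiving a whole $P^i_j$. Any choice of one such set per agent has a common good. For $d=n$, the chosen sets have total size $n^n$ and miss exactly $(n-1)^n$ goods, so they require $(n-1)^n$ extra copies.
\end{proof}

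\section{Upper Bounds for Gross Substitutes}\label{sec:upper}

In this section we prove the following two theorems.

\begin{theorem}\label{thm:upper}
$d^*(n)\le\left(\frac e{e-1}+o(1)\right)n$.
\end{theorem}

\begin{theorem}\label{thm:subexp}
For every $\gamma>0$ there are $\delta>0$ and $n_0$ such that every gross-substitutes instance with $n\ge n_0$ and $m\le2^{\delta n}$ has a $1$-out-of-$\lceil(1+\gamma)n\rceil$ MMS allocation.
\end{theorem}

Throughout, $c=1-1/e$, and $\eps=1/R$ for a fixed integer $R\ge100$. The notation $O(\eps)$ hides only absolute constants. The remaining parameters will be chosen in the order $\eta$, $k$, $s$, $n$.

Sections~\ref{sec:requests}--\ref{sec:backups} concern one agent with a gross-substitutes valuation $v$ and share $\mu=\mu^d$. A set is \emph{acceptable} if its value is at least $\mu$. We fix a partition of $M$ into acceptable bundles $S_1,\dots,S_d$.

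\subsection{Requests}\label{sec:requests}

\begin{definition}[Tails, boxes and requests]
An \emph{$\eta$-tail} $(q,y,w)$ consists of prices $q$, a convex combination $y$ of indicator vectors of sets demanded at $q$, and weights $w\in[0,\eta]^M$ with $w\cdot y\le1$. A set $D$ \emph{fills} the tail if it is demanded at $q$ and $w(D)\ge w\cdot y-\eps$.

A \emph{$(k,s)$-box} is a list of at most $k$ disjoint sets of $s$ goods each, called its \emph{sides}. A \emph{transversal} consists of one good from each side. The \emph{load vector} $z$ of the box equals $1/s$ on the sides and $0$ elsewhere. A box may have no sides, in which case its only transversal is $\emptyset$.

An \emph{$(\eta,k,s)$-request} is an $\eta$-tail together with a $(k,s)$-box, such that $C\cup D$ is acceptable whenever $C$ is a transversal and $D$ fills the tail.
\end{definition}

The first lemma finds one tail that works for all but about $b$ of the bundles, while using each good at rate at most $1/b$.

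\begin{lemma}[Cores]\label{lem:cores}
Let $E,L\subseteq M$ be disjoint, and let $J\subseteq[d]$ satisfy $S_j\subseteq E\cup L$ for $j\in J$. Let $b\ge1$ and $h\ge\max\{|E|/\eps,\,b/\eta\}$ be integers. There are a set $X\subseteq L$ with $|X|<h$, an $\eta$-tail with $y\le\frac1b\one_L$, a monotone gross-substitutes function $u$, and numbers $\theta,\tau$ with the following properties. Call $C\subseteq M$ \emph{sufficient} if $u(C)-\theta|C|\ge\tau$.
\begin{enumerate}
\item[(i)] If $C$ is sufficient and $D$ fills the tail, then $C\cup D$ is acceptable.
\item[(ii)] The \emph{core} $C_j=S_j\cap(E\cup X)$ is sufficient for all but at most $(1+3\eps)b$ indices $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q$ and $D_1,\dots,D_b$ from Fact~\ref{fact:walras}. Price the goods outside $L$ at $v(M)+1$, which leaves the demanded sets unchanged. Let $\theta$ be the $h$th largest price in $L$, or $0$ if $|L|<h$. Put
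\[
X=\{g\in L:q_g>\theta\},\qquad \bar q=\min\{q,\theta\},\qquad \Phi=\bar q(L),\qquad y=\frac1b\sum_{i=1}^b\one_{D_i}.
\]
Then $\Phi\ge h\theta$ and $\bar q\cdot y=\Phi/b$. Since $\theta\le v(M)$, we have $\bar q=\theta$ on $E\cup X$. Let $w=b\bar q/\Phi$ if $\theta>0$, and $w=0$ otherwise. The weights are at most $b/h\le\eta$, and every $D$ that fills this tail has $\bar q(D)\ge(1-\eps)\Phi/b$. Define
\[
u(C)=\max_{B\subseteq M}\bigl[v(B)-q(B\setminus C)\bigr],\qquad \tau=\mu-(1-\eps)\Phi/b .
\]
So $u(C)$ is the agent's utility when the goods of $C$ are free. It is monotone, and Appendix~\ref{app:u} verifies that it is gross substitutes.

(i) Suppose that $D'$ is demanded and the price of one good $g$ drops to zero. Then either $D'$ is still demanded, or $g\notin D'$ and some newly demanded set $D''$ contains $g$. In the latter case apply Fact~\ref{fact:exchange} to $D''$, $D'$ and $g$. The set $D''-g+g'$ avoids $g$, so its utility is at most that of $D'$. Hence $D'+g-g'$ is demanded, where $g'$ may be absent.

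Starting from $D$, drop the prices in $C$ one at a time. We obtain $D'\subseteq C\cup D$ with $u(C)=v(D')-q(D'\setminus C)$. Each step either makes one held good free or removes at most one held good. So at most $|C|$ goods of $D$ lie outside $D'\setminus C$, and
\[
v(C\cup D)\ge u(C)+q(D'\setminus C)\ge u(C)+\bar q(D)-\theta|C|\ge\mu .
\]

(ii) Taking $B=S_j$ gives
\[
u(C_j)-\theta|C_j|\ge\mu-q(S_j\setminus C_j)-\theta|C_j|=\mu-\bar q(S_j).
\]
Thus $C_j$ is sufficient unless $\bar q(S_j)>(1-\eps)\Phi/b$. Since $\sum_{j\in J}\bar q(S_j)\le\Phi+\theta|E|\le(1+\eps)\Phi$, this happens for at most $\frac{1+\eps}{1-\eps}b\le(1+3\eps)b$ indices.
\end{proof}

A core is a specific set of goods, and the cores of different agents may collide. The next lemma replaces cores by boxes while wasting almost nothing.

\begin{lemma}[Boxes]\label{lem:boxes}
For all $k,s$ there is $N_0=N_0(\eps,k,s)$ with the following property. In the setting of Lemma~\ref{lem:cores}, the union of any $N$ sufficient cores of size at most $k$ contains at least $((1-\eps)N-N_0)/s$ pairwise disjoint $(k,s)$-boxes, all of whose transversals are sufficient. (Empty cores and empty boxes are counted with multiplicity.)
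\end{lemma}

\begin{proof}
Treat each size $r\le k$ separately; the case $r=0$ is trivial. Write each core of size $r$ as $C_j=\{g_{j,1},\dots,g_{j,r}\}$, and call $g_{j,p}$ a good of \emph{position} $p$.

We first show that any $r^2+1$ of these cores contain a sufficient set with one good of each position, taken from $r$ different cores. For $p=1,\dots,r$, consider the goods of position $p$ in the cores not yet marked. Let $Y_p$ maximize $u$ among the $r$-subsets of these goods, and mark the $r$ cores that meet $Y_p$. Some core $C$ is never marked.

Now, for $p=1,\dots,r$, let $g$ be the good of position $p$ in $C$. Fact~\ref{fact:exchange} gives $g'\in Y_p$ with
\[
u(C-g+g')+u(Y_p+g-g')\ge u(C)+u(Y_p).
\]
The set $Y_p+g-g'$ was a candidate for $Y_p$, so $u(C-g+g')\ge u(C)$. Replace $C$ by $C-g+g'$. After $r$ steps, $C$ is the desired set.

Next, color each set of indices $j_1<\dots<j_r$ by the set of permutations $\pi$ of $[r]$ for which $\{g_{j_{\pi(p)},p}:p\in[r]\}$ is sufficient. Let $\ell=Rk^2+1$. By Ramsey's theorem, if the number of cores exceeds a bound depending only on $\eps,k,s$, there are $\ell s$ cores on which all $r$-sets have the same color. By the previous paragraph, this color contains some permutation $\pi$.

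Split these $\ell s$ indices into consecutive runs $I_1,\dots,I_\ell$ of length $s$. For $t=0,\dots,\ell-r$, form the box with sides $\{g_{j,p}:j\in I_{t+\pi(p)}\}$, $p\in[r]$. These boxes are disjoint, there are at least $(1-\eps)\ell$ of them, and all their transversals are sufficient. Remove the $\ell s$ cores and repeat until boundedly many remain.
\end{proof}

\subsection{Lotteries over Requests}

\begin{lemma}\label{lem:lottery}
For every $\eta>0$ there is $k=k(\eps,\eta)$ such that, for every $s$ and every $d\ge d_0(\eps,\eta,s)$, the agent has finitely supported lotteries over $(\eta,k,s)$-requests of each of the following kinds.
\begin{enumerate}
\item[(a)] Always $\nm y_\infty\le4/d$. Both $\E\nm y_\infty$ and $\max_g\E[y_g+z_g]$ are at most $(1+O(\eps))/(cd)$.
\item[(b)] Always $\nm y_\infty\le5/(\eps^2d)$, and $\max_g\E[y_g+z_g]\le(1+O(\eps))/d$.
\end{enumerate}
\end{lemma}

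The constant in (a) comes from a balance. Suppose the agent draws her core uniformly from $cd$ bundles. By Lemma~\ref{lem:cores}, the $j$th of these needs a tail of rate about $1/(d-j)$. The average tail rate equals the core rate $1/(cd)$ exactly when $\ln\frac1{1-c}=1$. We prove (a) here, and (b) in Appendix~\ref{app:b}.

\begin{proof}[Proof of (a)]
Let $a=\lfloor\eps cd\rfloor$, and let $b_r=\lfloor(1-c\eps r-4\eps)d\rfloor$ for $r\in[R]$. For large $d$ we have $b_r\ge d/4$.

Set $E_0=\emptyset$. For $t=0,\dots,R-1$ and $r\in[R]$, apply Lemma~\ref{lem:cores} with
\[
E=E_t,\quad L=M\setminus E_t,\quad J=[d],\quad b=b_r,\quad h=\lceil |E_t|/\eps+d/\eta\rceil .
\]
Denote the resulting set by $X_{t,r}$, and put $E_{t+1}=E_t\cup\bigcup_rX_{t,r}$. Then $|E_R|\le Kd$ for some $K=K(\eps,\eta)$. For $k\ge K/\eps$, at most $\eps d$ bundles contain more than $k$ goods of $E_R$.

Fix $t$. In application $(t,r)$, the number of sufficient cores of size at most $k$ is at least
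\[
d-(1+3\eps)b_r-\eps d\ge c\eps rd\ge ra .
\]
So we can greedily pick disjoint sets $J_1,\dots,J_R\subseteq[d]$ of size $a$, where $J_r$ indexes such cores of application $(t,r)$. Apply Lemma~\ref{lem:boxes} to each $J_r$. Choose $r$ uniformly, and request the tail of application $(t,r)$ together with a uniformly random box obtained from $J_r$.

A good belongs to one bundle, and hence to at most one of these boxes. Therefore, given $t$,
\[
\E z_g\le\frac{\eps}{(1-\eps)a-N_0}\le\lambda,\qquad
\E\nm y_\infty\le\eps\sum_{r=1}^R\frac1{b_r}\le\frac{1+O(\eps)}d\int_0^1\frac{dx}{1-cx}\le\lambda ,
\]
for some $\lambda=(1+O(\eps))/(cd)$, since the integral equals $1/c$.

Finally, choose $t$ uniformly. Tails avoid $E_t$ and boxes lie inside $E_{t+1}$. So a good can be loaded by both only if it lies in $E_{t+1}\setminus E_t$, which holds for at most one $t$. Hence $\E[y_g+z_g]\le(1+\eps)\lambda$.
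\end{proof}

\subsection{Backups}\label{sec:backups}

A few agents will not have their requests met. For them we use a more expensive alternative that involves only matroid constraints.

A \emph{claim} is a matroid whose elements are goods or dummies, together with a point in its base polytope. The \emph{load} of a list of claims on a good is the sum of the coordinates of their points at that good.

\begin{lemma}[Backups]\label{lem:backup}
If $d\ge5$, the agent has a finite list of claims, with load at most $2/\lfloor d/5\rfloor\le20/d$ on every good, such that for any choice of one base per claim the chosen goods form an acceptable set.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:walras} with $L=M$ and $b=\lfloor d/5\rfloor$. Number the goods of positive price so that $q_1\ge\dots\ge q_p$, and set $q_{p+1}=0$. Cut this list into consecutive groups $G_0,G_1,\dots$ with $|G_\ell|=2^\ell b$, ignoring an incomplete last group.

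The first claim is the demand matroid at $q$, with the average of the padded sets $D_1,\dots,D_b$. For each $\ell$ there is one more claim: the restriction of this matroid to $G_\ell$, truncated to rank $2^\ell$, with the point $\frac1b\one_{G_\ell}$. This point is the average of the independent sets $D_i\cap G_\ell$ and its coordinates sum to $2^\ell$, so it lies in the base polytope of the truncation. The total load is at most $2/b$.

Let $U$ be the set of goods in a choice of bases. Together with the dummies, $U$ spans the demand matroid. Choosing a base greedily by price gives a demanded set $D\subseteq U$ such that $|D\cap[h]|$ is the rank of $U\cap[h]$ for every $h\le p$. If $b\le h\le p$, the last group $G_\ell$ contained in $[h]$ has $2^\ell\ge h/(4b)$, so this rank is at least $h/(4b)$. Hence
\[
q(D)\ge\frac1{4b}\sum_{h=b}^p h\,(q_h-q_{h+1})\ge\frac1{4b}\sum_{h=b+1}^p q_h .
\]
At least $d-b\ge4b$ of the bundles avoid the $b$ most expensive goods, so one of them has $q(S_j)\le q(D)$. Since $D$ is demanded, $v(U)\ge v(D)\ge v(S_j)+q(D)-q(S_j)\ge\mu$.
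\end{proof}

Together with Fact~\ref{fact:edmonds}, this lemma shows that $d^*(n)$ is finite for every $n$.

\subsection{Rounding}\label{sec:rounding}

Consider a finite list of claims. Make their ground sets disjoint, with each element remembering its good, and let $y$ be the concatenation of their points. A \emph{base} is a choice of one base per claim, identified with its indicator vector. For a vector $x$, let $\load_x(g)$ be the sum of its coordinates at the good $g$. Let $P$ be the set of points $x$ in the product of the base polytopes with $\load_x\le1$. This is a face of a matroid intersection polytope, so it is integral by Fact~\ref{fact:edmonds}.

\begin{definition}[System]
The list is a \emph{$(\Lambda,\eta)$-system}, where $\Lambda\ge1$, if $\load_y\le1-\eps$ and at most $n$ of the claims are \emph{weighted}, as follows. In a weighted claim $a$, each non-dummy element $f$ has a weight $w_f\in[0,\eta]$ and satisfies $y_f\le\Lambda/n$, and $\sum_{f\in a}w_fy_f\le1$. All other elements have weight zero.
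\end{definition}

We write $\nm x_a=\sum_{f\in a}w_f|x_f|$ and $\nm x=\sum_a\nm x_a$. For a fixed $0/1$ vector $x^0$, the function $\nm{x-x^0}_a$ is affine in $x$ on the unit cube. We measure the deviation from $y$ by
\[
\Psi(x)=\sum_a\psi\bigl(\nm x_a-\nm y_a\bigr),\qquad\text{where }\psi(t)=\sqrt{1+t^2}-1 .
\]
Note that $|\psi'|\le1$, $0\le\psi''\le1$ and $|t|\le1+\psi(t)$.

The number of \emph{conflicts} of a base $B$ is $\sum_g\max\{\load_B(g)-1,0\}$. The slack in $y$ makes each conflict cheap to resolve.

\begin{lemma}[Resolving conflicts]\label{lem:conflicts}
For all $\Lambda$ and $\gamma>0$, the following holds in every $(\Lambda,\eta)$-system with $\eta\le\eta_0(\eps,\Lambda,\gamma)$. If a base $B$ has $\nm B\le12n$ and $\chi$ conflicts, there is an integral $x^*\in P$ with $\nm{x^*-B}\le\gamma\chi$.
\end{lemma}

\begin{proof}
Let $x^*$ be an integral minimizer of $\nm{x-B}$ over $P$, and let $r\ge0$ be optimal multipliers for the load constraints. Then $x^*$ minimizes $\nm{x-B}+r\cdot\load_x$ over the product of the base polytopes, and $\load_{x^*}(g)=1$ whenever $r_g>0$. Comparing $x^*$ with $B$ gives
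\[
\nm{x^*-B}\le r\cdot(\load_B-\one)\le\chi\max_gr_g .
\]
It remains to bound $\max_g r_g$. Comparing $x^*$ with $y$ gives $r(M)\le\nm{y-B}+(1-\eps)r(M)$, so $r(M)\le13n/\eps$.

Within each claim, $x^*$ is a base of minimum cost, where an element $f$ at good $g$ costs $r_g\pm w_f$ and dummies cost $0$. For every threshold, a base of minimum cost has the fewest possible elements whose cost exceeds the threshold. In particular, their number is at most the $y$-mass of such elements.

Let $\nu(t)=|\{g:r_g>t\}|$ for $t\ge0$. A good with $r_g>t+2\eta$ is used by an element of $x^*$ of cost above $t+\eta$. Every element of cost above $t+\eta$ is at a good with $r_g>t$. Hence
\[
\nu(t+2\eta)\le(1-\eps)\nu(t).
\]
Since $\nu(\sqrt\eta)\le13n/(\eps\sqrt\eta)$, we get $\nu(t^*)\le n/(2\Lambda)$ for
\[
t^*=\sqrt\eta+2\eta\left\lceil\frac1\eps\ln\frac{26\Lambda}{\eps\sqrt\eta}\right\rceil .
\]
In a weighted claim, the elements of cost above $t^*+\eta$ therefore have $y$-mass at most $1/2$, and $x^*$ uses none of them. So all goods with $r_g>t^*+2\eta$ are used by unweighted claims, where costs equal multipliers. The threshold property for those claims gives $\nu(t^*+2\eta)\le(1-\eps)\nu(t^*+2\eta)$, so this number is zero. Thus $\max_gr_g\le t^*+2\eta$, which tends to $0$ with $\eta$.
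\end{proof}

\begin{lemma}[Rounding]\label{lem:rounding}
For all $\Lambda$ and $\gamma\in(0,1)$, the following holds in every $(\Lambda,\eta)$-system with $\eta\le\eta_1(\eps,\Lambda,\gamma)$. Let $x\in P$ with $\nm x\le3n$, let $x^0$ be any $0/1$ vector, and let $T\ge\max\{1,\nm{x-x^0}\}$. Then there is an integral $x^*\in P$ with $\Psi(x^*)\le\Psi(x)+\gamma T$.
\end{lemma}

\begin{proof}
Let $\beta=\gamma/14$ and $\Delta=4T/\beta$, and assume $\eta\le\beta^2/100$.

\smallskip\noindent\emph{Step 1: moving to a face of low dimension.}
Call a claim $a$ \emph{far} if $\nm{x-x^0}_a>\beta$. Let $Q$ be the polytope of all $x'\in P$ such that
\[
\nm{x'}=\nm x,\quad \nm{x'-x^0}=\nm{x-x^0},\quad
\nm{x'}_a=\nm x_a\ \text{for far }a,\quad \nm{x'-x^0}_a\le\beta\ \text{for other }a .
\]
At any point of $Q$, at most $2+2T/\beta\le\Delta$ of these constraints are tight. So every vertex of $Q$ lies on a face of $P$ of dimension at most $\Delta$.

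Let $x'$ be a random vertex of $Q$ with mean $x$. The variance of $\nm{x'}_a$ is zero for far $a$, and otherwise it is at most $\E\nm{x'-x^0}_a^2\le\beta\nm{x-x^0}_a$. As $\psi''\le1$, we can fix a vertex $x'$ with $\Psi(x')\le\Psi(x)+\beta T$.

\smallskip\noindent\emph{Step 2: the structure of $x'$.}
Let $H$ be the set of elements that are fractional in $x'$. Every face of a base polytope is the base polytope of a matroid, and so is a product over the connected components of that matroid. Apply this to the minimal face containing $x'$ in each claim. It partitions $H$ into \emph{blocks} of size at least $2$, and the directions along the product of these faces are exactly the vectors on $H$ that sum to zero on each block. We may choose a base of each block independently. The bases of a block of size $2$ are its two singletons.

Call a good \emph{tight} if its load is $1$ and it carries a fractional element. The set $H_g$ of fractional elements at a tight good has size at least $2$. Let $H^\circ$ be the set of fractional elements not at tight goods. Counting dimensions gives $|H|-\#\text{blocks}-\#\text{tight goods}\le\Delta$, that is,
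\begin{equation}\label{eq:count}
\sum_{\text{blocks }A}(|A|-2)+\sum_{\text{tight }g}(|H_g|-2)+|H^\circ|\le2\Delta .
\end{equation}
A tight good is a \emph{link} if it carries exactly two fractional elements and both lie in blocks of size $2$. A fractional element is \emph{loose} if it is not at a link. A loose element lies in $H^\circ$, or in some $H_g$ of size at least $3$, or in some $H_g$ of size $2$ that meets a block of size at least $3$. Since $j\le3(j-2)$ for $j\ge3$, inequality~\eqref{eq:count} shows that there are at most $12\Delta$ loose elements.

The links join the blocks of size $2$ into paths and cycles, which we call \emph{chains}. A path has two loose ends, so there are at most $6\Delta$ paths. Alternating signs around a cycle preserve all block sums and loads, so there are at most $\Delta$ cycles. We can list the blocks of a chain as $\{f_1,f_1'\},\{f_2,f_2'\},\dots$, with $f_t'$ and $f_{t+1}$ at a common link. Then there is one $\alpha\in(0,1)$ for the chain such that $x'$ equals $\alpha$ on every $f_t$ and $1-\alpha$ on every $f_t'$.

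\smallskip\noindent\emph{Step 3: random rounding.}
Cut each chain into segments of consecutive blocks, so that each segment $\sigma$ has total weight $\omega_\sigma\le2\beta^2$, and all but the last have $\omega_\sigma\ge\beta^2$. Independently for each segment, choose all its $f_t$ with probability $\alpha=\alpha_\sigma$, and otherwise all its $f_t'$. In each larger block choose a random base with mean $x'$. Together with the integral coordinates of $x'$, this gives a random base $B$ with $\E B=x'$.

Every element of $\sigma$ has $|x'_f-x^0_f|\ge\alpha_\sigma(1-\alpha_\sigma)$. Hence
\begin{equation}\label{eq:segments}
\sum_\sigma\alpha_\sigma(1-\alpha_\sigma)\,\omega_\sigma\le T
\qquad\text{and}\qquad
\sum_\sigma\alpha_\sigma(1-\alpha_\sigma)\,\omega_\sigma^2\le2\beta^2T .
\end{equation}
Conflicts arise only from loose elements and at links between two segments. At such a link, a conflict has probability $\alpha(1-\alpha)$. So the expected number of conflicts is at most $12\Delta+7\Delta+T/\beta^2\le77T/\beta^2$.

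Let $\xi_a$ be the contribution of the chains to $\nm B_a-\nm{x'}_a$. The vector $\xi$ is a sum of independent terms, one per segment. Each is a centered Bernoulli variable times a fixed vector of $\ell_1$-norm at most $\omega_\sigma$. By~\eqref{eq:segments}, $\E\sum_a\xi_a^2\le2\beta^2T$, and any linear form in $\xi$ with coefficients in $[-1,1]$ has variance at most $2\beta^2T$. The larger blocks consist of loose elements, so their total weight is at most $12\Delta\eta$. Taylor's formula now gives
\[
\E|\Psi(B)-\Psi(x')|\le\beta\sqrt{2T}+\beta^2T+12\Delta\eta\le3\beta T .
\]
Also $\E\nm B=\nm x\le3n$. By Markov's inequality, some outcome has $|\Psi(B)-\Psi(x')|\le12\beta T$, has $\nm B\le12n$, and has at most $308T/\beta^2$ conflicts.

Apply Lemma~\ref{lem:conflicts} with $\beta^3/308$ in place of $\gamma$. We get an integral $x^*\in P$ with $\nm{x^*-B}\le\beta T$. Since $|\psi'|\le1$, we conclude that $\Psi(x^*)\le\Psi(x)+14\beta T$.
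\end{proof}

\subsection{Combining Requests and Backups}

\begin{proposition}\label{prop:combine}
For every $\Lambda\ge1$ there is $\eta>0$ such that for every $k\ge1$ there are $s$ and $n_0$ with the following property. Let $d\ge n\ge n_0$. Suppose that the agents independently draw $(\eta,k,s)$-requests for their shares $\mu_i^d$, with tail vectors $y_i$ and box load vectors $z_i$, such that
\begin{enumerate}
\item[(i)] $\nm{y_i}_\infty\le\Lambda/n$ always;
\item[(ii)] $\sum_i\E[y_{ig}+z_{ig}]\le1-5\eps$ for every good $g$;
\item[(iii)] with probability at least $1/2$, $\sum_iy_{ig}\le1-2\eps$ for all goods $g$ simultaneously.
\end{enumerate}
Then a $1$-out-of-$d$ MMS allocation exists.
\end{proposition}

\begin{proof}
Let $\kappa=\psi(\eps)/2$ and $\gamma=\kappa\eps/100$, and take $\eta$ from Lemma~\ref{lem:rounding}. Let $s=800k/\eps^4$ and $n_0=\lceil\Lambda s\rceil$.

\smallskip\noindent\emph{Fixing the requests.}
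Let $O$ be the set of goods with $\sum_i(y_{ig}+z_{ig})>1-3\eps$. Each agent contributes at most $2/s\le\eps$ to this sum. Given the request of agent $i$, the contribution of the others has mean at most $1-5\eps$ and variance at most $2/s$. By Chebyshev's inequality, $g\in O$ with conditional probability at most $2/(s\eps^2)$.

Let $F_0=\{i:z_i(O)>\eps\}$. Since $z_i(M)\le k$, we have $\Pr[i\in F_0]\le2k/(s\eps^3)=\eps/400$. So we can fix an outcome in which $|F_0|\le\eps n/100$ and the event in (iii) holds.

An agent $i\notin F_0$ now has the following \emph{main claims}. One is the demand matroid of her tail, with the point $y_i$ extended to the dummies, and with the tail's weights. In addition, for each side $A$ of her box she has the rank-one uniform matroid on $A\setminus O$, with the uniform point. As $|A\setminus O|\ge(1-\eps)s$, the load of all main claims is at most $\frac{1-3\eps}{1-\eps}\le1-2\eps$ outside $O$. On $O$ it is at most $1-2\eps$ by (iii).

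For a set of agents $F\supseteq F_0$, let $\mathcal S_F$ consist of the backups (Lemma~\ref{lem:backup}) of the agents in $F$ and the main claims of the others. Only the tails are weighted. If $|F|\le\eps n/20$, then $\mathcal S_F$ is a $(\Lambda,\eta)$-system. Write $P_F$ and $\Psi_F$ for its polytope and its potential.

\smallskip\noindent\emph{A potential argument.}
Choose $F\supseteq F_0$ and an integral $x\in P_F$ to minimize $\kappa|F|+\Psi_F(x)$. Applying Lemma~\ref{lem:rounding} to the point $y$ of $\mathcal S_{F_0}$, with $x^0=0$ and $T=n$, shows that the minimum is at most $\kappa|F_0|+\gamma n\le\kappa\eps n/50$. Hence $|F|+1\le\eps n/20$, and $\nm x\le2n+\Psi_F(x)\le3n$.

Suppose that $x$ does not fill the tail of some agent $i\notin F$. Her term in $\Psi_F(x)$ then exceeds $\psi(\eps)=2\kappa$. Let $\rho=20/(\eps d)\le1$, and let $y$ be the point of $\mathcal S_F$. Define a point $\tilde x$ for $\mathcal S_{F+i}$. On the backup of $i$, it equals the points of those claims. On the claims of the other agents, it equals $(1-\rho)x+\rho y$. Its load is at most $1-\rho\eps+20/d=1$, so $\tilde x\in P_{F+i}$. Also $\nm{\tilde x}\le3n$.

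Moving toward $y$ increases no term of the potential, and the term of $i$ has disappeared. So $\Psi_{F+i}(\tilde x)\le\Psi_F(x)-2\kappa$. Let $x^0$ equal $x$ on the claims of the other agents and $0$ on the backup of $i$. Then $\nm{\tilde x-x^0}\le4n\rho\le80/\eps$. Lemma~\ref{lem:rounding} with $T=80/\eps$ gives an integral $x^*\in P_{F+i}$ with
\[
\kappa(|F|+1)+\Psi_{F+i}(x^*)\le\kappa|F|+\Psi_F(x)+\kappa-2\kappa+0.8\kappa .
\]
This contradicts minimality.

Thus $x$ gives every agent outside $F$ a transversal of her box and a set that fills her tail. It gives every agent in $F$ a base of each of her backup claims. All these bundles are acceptable, and they are disjoint because $\load_x\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Lambda=4$ and $d=\lceil(1+C\eps)n/c\rceil$, for a large absolute constant $C$. Take $\eta$ from Proposition~\ref{prop:combine}, then $k$ from Lemma~\ref{lem:lottery}, then $s$ from Proposition~\ref{prop:combine}, and let $n$ be large. The lotteries of Lemma~\ref{lem:lottery}(a) satisfy (i) and (ii).

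For (iii), the tail load of every good is at most the single random variable $\sum_i\nm{y_i}_\infty$. Its mean is at most $1-5\eps$ and its variance is at most $4/n$, so (iii) follows from Chebyshev's inequality. Hence $d^*(n)\le d$ for all large $n$. Since $\eps$ can be arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Let $\Lambda=5/\eps^2$ and $d=\lceil(1+C\eps)n\rceil$, where $C$ is a large absolute constant and $C\eps\le\gamma$. Choose the other parameters as above, and use the lotteries of Lemma~\ref{lem:lottery}(b). They satisfy (i) and (ii). By Hoeffding's inequality, a given good has tail load above $1-2\eps$ with probability at most $\exp(-18\eps^2n/\Lambda^2)$. For $\delta=\eps^2/\Lambda^2$ and large $n$, a union bound gives (iii).
\end{proof}

\begin{corollary}\label{cor:copies}
Consider instances with $n$ gross-substitutes agents.
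\begin{enumerate}
\item[(a)] Any prescribed set of $(1-1/e-o(1))n$ agents can receive their exact MMS. In some instances no allocation does this for more than $(1-1/e)(n+1)$ agents.
\item[(b)] For large $n$, all agents can receive their exact MMS with at most one extra copy of each good.
\item[(c)] If $m=2^{o(n)}$, any prescribed set of $(1-o(1))n$ agents can receive their exact MMS, and in (b) only $o(m)$ goods need to be copied.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:upper} and~\ref{thm:subexp} to the prescribed agents alone, and Theorem~\ref{thm:lower} with $d=n$. This gives the statements without copies.

For the others we use the reduction of~\cite{ABE}. Suppose that any $n'$ agents can be served, where $n/2\le n'\le n$. Serve some $n'$ agents and keep the $n-n'$ smallest of their bundles. Then serve the remaining $n'$ agents from all of $M$. Only the goods in the kept bundles are copied, each at most once, and there are at most $m(n-n')/n'$ of them.
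\end{proof}

\section{Discussion}

The fraction of agents who can be guaranteed their exact maximin share tends to $1$ for additive valuations, to $1-1/e$ for gross substitutes, and to $0$ for submodular valuations. The last two limits are attained by valuations that differ only in whether their slots may overlap.

The proofs also locate the source of the loss for gross substitutes. An agent's bundles can place different demands on the bulk of the goods. On any one good these differences average out across agents, except with exponentially small probability. With enough goods, the worst case occurs somewhere. It would be interesting to know how the optimal ratio $d/n$ moves from $1$ to $e/(e-1)$ as $(\log m)/n$ grows.

\begin{thebibliography}{99}\small
\bibitem{ABE} H.~Akrami, S.~Barman, A.~Eden, M.~Feldman, A.~Fiat, Y.~Gal-Tzur, S.~Rammohan and A.~Sethia. Maximin-share fairness via resource augmentation. arXiv preprint, first version February 2025.
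\bibitem{AGST} H.~Akrami, J.~Garg, E.~Sharma and S.~Taki. Improving approximation guarantees for maximin share. \emph{EC}, 2024.
\bibitem{AFK} S.~Arora, A.~Frieze and H.~Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. \emph{Mathematical Programming} 92, 2002.
\bibitem{BV} S.~Barman and P.~Verma. Existence and computation of maximin fair allocations under matroid-rank valuations. \emph{AAMAS}, 2021.
\bibitem{UF} G.~Ben Uziahu and U.~Feige. On fair allocation of indivisible goods to submodular agents. arXiv preprint, 2023.
\bibitem{BL} S.~Bouveret and M.~Lema\^itre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems} 30, 2016.
\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy} 119, 2011.
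\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. \emph{SODA}, 2011.
\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
\bibitem{EG} T.~Ezra and T.~Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.
\bibitem{Farhat} S.~Farhat. Maximin shares can require arbitrarily many extra copies. arXiv:2612.21395, 2026.
\bibitem{FG} U.~Feige and V.~Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360, 2026.
\bibitem{FG2} U.~Feige and V.~Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.
\bibitem{FY} S.~Fujishige and Z.~Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research} 28, 2003.
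\bibitem{GRSZ} F.~Grandoni, R.~Ravi, M.~Singh and R.~Zenklusen. New approaches to multi-objective optimization. \emph{Mathematical Programming} 146, 2014.
\bibitem{GS} F.~Gul and E.~Stacchetti. Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory} 87, 1999.
\bibitem{Hummel} H.~Hummel. Maximin shares in hereditary set systems. arXiv:2404.11582, 2024.
\bibitem{KVV} R.~Karp, U.~Vazirani and V.~Vazirani. An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.
\bibitem{KC} A.~Kelso and V.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1982.
\bibitem{KPW} D.~Kurokawa, A.~Procaccia and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM} 65, 2018.
\bibitem{PL} R.~Paes Leme. Gross substitutability: An algorithmic survey. \emph{Games and Economic Behavior} 106, 2017.
\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
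\end{thebibliography}

\appendix
\section{Missing Proofs of Section~\ref{sec:upper}}

\subsection{\boldmath The Function $u$ is Gross Substitutes}\label{app:u}

Write $p\wedge q$ for the coordinatewise minimum. For prices $p\ge0$,
\[
\max_C\,[u(C)-p(C)]=\max_{B,C}\,[v(B)-q(B\setminus C)-p(C)]=\max_B\,[v(B)-(p\wedge q)(B)] .
\]
Let $C$ be demanded by $u$ at $p$, and let $B$ attain $u(C)$. Then $B$ is demanded by $v$ at $p\wedge q$. Moreover, $p\le q$ on $B\cap C$ and $p=0$ on $C\setminus B$.

Let $p'\ge p$. On the goods of $B\cap C$ whose price is unchanged, $p'\wedge q$ equals $p\wedge q$. So some set $B'$ demanded by $v$ at $p'\wedge q$ contains them. The set $\{g\in B':p'_g\le q_g\}\cup\{g:p'_g=0\}$ is demanded by $u$ at $p'$, and it contains every good of $C$ whose price is unchanged. The value $u(\emptyset)$ may be positive, but adding a constant affects neither demand nor Fact~\ref{fact:exchange}. \qed

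\subsection{Proof of Lemma~\ref{lem:lottery}(b)}\label{app:b}

Let $a=\lfloor\eps^2d/4\rfloor$ and $b=\lfloor(1-5\eps)a\rfloor$. For large $d$, $a\ge b\ge\eps^2d/5$. We show that for every $p\ge0$ with $p(M)=d$ there is a request with $y\in\{0,1/b\}^M$ and $p\cdot(y+z)\le1+O(\eps)$. There are finitely many possible vectors $y+z$, so the lemma then follows from the minimax theorem.

Let $K_0=0$ and $K_{t+1}=K_t+\lceil K_t/\eps+1/\eta\rceil$. Put $K=K_{R^5}$, and let $k\ge10K/\eps^3$. Rank the goods by decreasing $p$. For some $t<R^5$, the goods with ranks in $(K_td,K_{t+1}d]$ have total price at most $\eps^5d$. Let $E$ be the set of goods of rank at most $K_td$, and let $h=(K_{t+1}-K_t)d$. Then any $h$ or fewer goods outside $E$ have total price at most $\eps^5d$.

At least $\eps d/2$ bundles have $p(S_j)\le1+\eps$. Classify them by $p(S_j\cap E)$ into at most $2/\eps$ intervals of length $\eps$. We find a set $J$ of $a$ such bundles and a number $\pi\ge0$ with $\pi\le p(S_j\cap E)\le\pi+\eps$ for all $j\in J$.

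Apply Lemma~\ref{lem:cores} with these $E,J,b,h$ and with $L=\bigcup_{j\in J}S_j\setminus E$. The tail satisfies
\[
p\cdot y\le\frac{p(L)}b\le\frac ab\,(1+\eps-\pi)=(1+O(\eps))(1+\eps-\pi).
\]
At least $a-(1+3\eps)b\ge2\eps a$ cores are sufficient. At most $Kd/k\le\eps a/2$ cores have more than $k$ goods. Since $p(X)\le\eps^5d$, at most $\eps^4d\le\eps a/2$ cores have $p(C_j\cap X)>\eps$. This leaves $N\ge\eps a$ sufficient cores of size at most $k$ and price at most $\pi+2\eps$.

Apply Lemma~\ref{lem:boxes} to these cores. The boxes are disjoint, so for large $d$ the cheapest one satisfies
\[
p\cdot z\le\frac{N(\pi+2\eps)}{(1-\eps)N-N_0}=(1+O(\eps))(\pi+2\eps).
\]
This box and the tail form a request with $p\cdot(y+z)\le1+O(\eps)$. \qed

\end{document}
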